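\documentclass[11pt]{amsart}

\usepackage{amsmath,amssymb,amsthm}
\usepackage{url,hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}{Lemma}[section]
\newtheorem{corollary}{Corollary}[section]
\newtheorem{definition}{Definition}[section]
\newtheorem{proposition}{Proposition}[section]
\newtheorem{conjecture}{Conjecture}[section]

\DeclareMathOperator{\conv}{conv}
\DeclareMathOperator{\vol}{vol}
\DeclareMathOperator{\aff}{aff}
\DeclareMathOperator{\lin}{lin}
\DeclareMathOperator{\bd}{bd}
\newcommand{\K}{\mathcal{K}}
\newcommand{\Pol}{\mathcal{P}}
\newcommand{\X}{\mathcal{X}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\LE}{\mathrm{G}}
\newcommand{\lE}{\mathrm{g}}
\newcommand{\ms}{\mathrm{s}}

\numberwithin{equation}{section}

\begin{document}

\title[Ehrhart coefficients and successive minima]{Sharp bounds on Ehrhart coefficients\\ in terms of successive minima}
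\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Motivated by the conjectured discrete version of Minkowski's second theorem, Bey, Henk, Henze and Linke asked when the Ehrhart coefficients of a lattice polytope are bounded by the elementary symmetric functions of its reciprocal successive minima. We prove this bound for all coefficients of all lattice zonotopes, and for the second highest coefficient of all lattice polytopes, symmetric or not. Apart from the constant term and the volume, equality holds only for lattice boxes. Moreover, $0$, $n-1$ and $n$ are exactly the degrees in which the bound is valid for every lattice $n$-polytope. For arbitrary lattice-face polytopes we obtain the bound in all degrees, as well as the conjecture itself.
\end{abstract}

\maketitle

\section{Introduction}

We write $\K^n$ for the family of $n$-dimensional compact convex sets in $\R^n$, and $\Pol^n$ for the polytopes among them. A lattice polytope is one whose vertices lie in $\Z^n$. The $i$-dimensional volume is denoted by $\vol_i(\cdot)$, with $\vol=\vol_n$, and $\LE(S)=\#(S\cap\Z^n)$ counts the lattice points of a set $S\subset\R^n$. Further, $[n]=\{1,\dots,n\}$, and $\binom{[n]}{i}$ is the set of its $i$-element subsets. For a $0$-symmetric $C\in\K^n$ and a full-dimensional lattice $\Lambda$, the $j$th {\em successive minimum} $\lambda_j(C,\Lambda)$ is the least $\lambda>0$ for which $\lambda C$ contains $j$ linearly independent points of $\Lambda$. The lattice is dropped from the notation if it is $\Z^n$. Our point of departure is Minkowski's second theorem (see \cite[Thm.~23.1]{Gruber}).

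\begin{theorem}[Minkowski, 1896]\label{thm_mink}
For every $0$-symmetric $C\in\K^n$ and every full-dimensional lattice $\Lambda$,
\[
\lambda_1(C,\Lambda)\cdots\lambda_n(C,\Lambda)\,\vol(C)\le 2^n\det\Lambda .
\]
\end{theorem}

An arbitrary $K\in\K^n$ is measured through its difference body $DK=K-K$. It is convenient to work with the reciprocals
\[
d_j(K)=\frac1{\lambda_j(DK)},\qquad d_1(K)\ge\dots\ge d_n(K).
\]
By the Brunn--Minkowski inequality, Theorem~\ref{thm_mink} gives
\begin{equation}\label{eq:mink}
\vol(K)\le d_1(K)\cdots d_n(K).
\end{equation}
The following lattice point analogue was put forward in \cite{BHW} for symmetric bodies, and in this generality in \cite{BHHL,Mal12}.

\begin{conjecture}[Betke, Henk, Wills, 1993]\label{conj}
Every $K\in\K^n$ satisfies
\[
\LE(K)\le\prod_{j=1}^n\lfloor d_j(K)+1\rfloor .
\]
\end{conjecture}

It was proved for $n=2$ in \cite{BHW}. Malikiosis established it for $n=3$ and up to a factor exponential in $n$ \cite{Mal12}, and also for ellipsoids \cite{Mal13}. Bounds that are asymptotically exact for large dilates are due to Freyer and Lucas \cite{FL} and to Tointon \cite{Tointon}, and Wang and Xue \cite{WX} recently obtained $\LE(K)\le\prod_j(d_j(K)+j)$.

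Bey, Henk, Henze and Linke \cite{BHHL} proposed a finer comparison. For a lattice polytope $P\in\Pol^n$, Ehrhart's theorem (see \cite{BR}) says that
\[
\LE(kP)=\sum_{i=0}^n\lE_i(P)\,k^i,\qquad k\in\N .
\]
Without the rounding, the conjectured bound for $kP$ is a polynomial in $k$ too:
\[
\prod_{j=1}^n\big(k\,d_j(P)+1\big)=\sum_{i=0}^n\sigma_i(P)\,k^i,
\qquad
\sigma_i(P)=\sum_{I\in\binom{[n]}{i}}\prod_{j\in I}d_j(P).
\]
Their question is for which $P$ and $i$ one has
\begin{equation}\label{eq:coeff}
\lE_i(P)\le\sigma_i(P).
\end{equation}
For $i=0$ this reads $1\le1$, and for $i=n$ it is \eqref{eq:mink}. Equality holds in every degree for {\em lattice boxes}, by which we mean polytopes $z+\sum_{j=1}^n[0,m_jb_j]$ with $z\in\Z^n$, $m_j\in\N$, and $b_1,\dots,b_n$ a basis of $\Z^n$.

The main class studied in \cite{BHHL} is that of {\em lattice zonotopes}, the lattice translates of sums $\sum_{j=1}^m[0,v_j]$ with $v_j\in\Z^n$. There \eqref{eq:coeff} is proved for parallelepipeds. For general zonotopes it is obtained up to the factor $\binom ni(n-i)^{(n-i)/2}$, and for generators in general position up to $\binom mi/\binom ni$. Our first result shows that no factor is needed, and determines the extremal zonotopes.

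\begin{theorem}\label{thm_zono}
Let $Z\in\Pol^n$ be a lattice zonotope. Then
\[
\lE_i(Z)\le\sigma_i(Z),\qquad i=0,\dots,n.
\]
For each $i\in\{1,\dots,n-1\}$, equality holds if and only if $Z$ is a lattice box.
\end{theorem}

Since every coefficient is controlled separately, the theorem yields more than a bound on $\LE(Z)$.

\begin{corollary}\label{cor}
Let $Z\in\Pol^n$ be a lattice zonotope with generators $v_1,\dots,v_m\in\Z^n\setminus\{0\}$, and let $d_j=d_j(Z)$.
\begin{itemize}
\item[i)] We have
\[
\LE(Z)\le\prod_{j=1}^n(d_j+1)
\quad\text{and}\quad
\LE(\bd Z)\le\prod_{j=1}^n(d_j+1)-\prod_{j=1}^n(d_j-1).
\]
In either inequality, equality holds exactly for lattice boxes.
\item[ii)] We have $m\le d_1+\dots+d_n$. In particular, $\lambda_1(DZ)\le n/m$.
\item[iii)] If $Z=-Z$ and the origin is the only interior lattice point of $Z$, then $\lE_i(Z)\le2^i\binom ni$ for all $i$.
\end{itemize}
\end{corollary}

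The first inequality in ii) was known for primitive generators in general position. For primitive generators and certain values of $m$, the second one had been derived from Olson's theorem on the Davenport constant; see \cite[Sect.~2]{BHHL} for both. The inequalities in iii) were conjectured by Wills \cite{Wills} for all $0$-symmetric lattice polytopes with one interior lattice point, and are false in that generality \cite{Henze}.

We turn to arbitrary lattice polytopes. Henk, Sch\"urmann and Wills \cite{HSW} proved \eqref{eq:coeff} for $i=n-1$ and $0$-symmetric $P$. They combined \eqref{eq:mink} with the estimate $\lE_{n-1}(P)/\vol(P)\le\sum_j\lambda_j(DP)$. That estimate needs the symmetry, as the standard simplex exceeds it by the factor $(n+1)/2$; see \cite{HHH} for non-symmetric bounds on this quotient. The inequality \eqref{eq:coeff} nevertheless survives.

\begin{theorem}\label{thm_surf}
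Let $P\in\Pol^n$, $n\ge2$, be a lattice polytope. Then
\[
\lE_{n-1}(P)\le\sigma_{n-1}(P),
\]
with equality if and only if $P$ is a lattice box.
\end{theorem}

The examples in \cite{BHHL} show that \eqref{eq:coeff} can fail for $i=n-2$ and $i=n-3$. Taking products extends this to all remaining degrees.

\begin{proposition}\label{prop_fail}
For $1\le i\le n-2$, the quotient $\lE_i(P)/\sigma_i(P)$ is unbounded from above on the $0$-symmetric lattice polytopes $P\in\Pol^n$.
\end{proposition}

Thus \eqref{eq:coeff} holds for all lattice polytopes in $\Pol^n$ if and only if $i\in\{0,n-1,n\}$.

The other class treated in \cite{BHHL} goes back to Liu \cite{Liu}. Let $\pi_k:\R^n\to\R^k$ be the projection onto the first $k$ coordinates.

\begin{definition}\label{def_lf}
We call $P\in\Pol^n$ a {\em lattice-face polytope} if $\pi_k(A\cap\Z^n)=\Z^k$ whenever $A$ is an affine subspace of dimension $k\le n-1$ spanned by vertices of $P$.
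\end{definition}

For these polytopes, \eqref{eq:coeff} was shown in \cite{BHHL} under the assumption of $0$-symmetry. We remove this assumption, and we also obtain Conjecture~\ref{conj} with its rounding.

\begin{theorem}\label{thm_lf}
Let $P\in\Pol^n$ be a lattice-face polytope.
\begin{itemize}
\item[i)] For $1\le i\le n$ we have $\lE_i(P)\le d_1(P)\cdots d_i(P)\le\sigma_i(P)$.
\item[ii)] Conjecture~\ref{conj} holds for $x+tP$, for all $x\in\R^n$ and all real $t>0$.
\end{itemize}
\end{theorem}

We do not settle Conjecture~\ref{conj} in general. For zonotopes, too, Corollary~\ref{cor} gives the bound without rounding, which is the conjectured one only if all $d_j$ are integers.

Theorem~\ref{thm_zono} and its corollary are proved in Section~2. The idea is to bound $\lE_i$ by a weighted sum of maximal sections of the polytope, with weights given by its own volume, and to apply Minkowski's theorem to these sections. In Section~3 the same idea, with cone volumes as weights, leads to Theorem~\ref{thm_surf}. Section~4 deals with lattice-face polytopes, and Section~5 contains the examples for Proposition~\ref{prop_fail}.

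\section{Lattice zonotopes}

A linear subspace spanned by integral vectors is called a lattice subspace. Let $L$ be such a subspace, of dimension $i\ge1$. For a compact convex set $C$ in a translate of $L$, and for $K\in\K^n$, we put
\[
\vol_L(C)=\frac{\vol_i(C)}{\det(L\cap\Z^n)},
\qquad
\ms(K,L)=\max_{x\in\R^n}\vol_L\big(K\cap(x+L)\big).
\]
The volume of a section is upper semicontinuous in $x$, so the maximum exists. We say that $K$ has {\em constant sections} along a subspace $L$ if all non-empty sets $K\cap(x+L)$ have the same $\dim L$-dimensional volume. By semicontinuity, this is the case as soon as almost all of them have the maximal volume. The orthogonal projection of $K$ along $L$ is denoted by $K|L^\perp$.

Let $Z=\sum_{j=1}^m[0,v_j]\in\Pol^n$ with $v_j\in\Z^n$. For $J\subseteq[m]$ set
\[
P_J=\sum_{j\in J}[0,v_j],\qquad L_J=\lin\{v_j:j\in J\},
\]
and let $\X_i$ consist of all $J\subseteq[m]$ with $\#J=\dim L_J=i$. We use Stanley's formula for the Ehrhart coefficients in the form given in \cite[Prop.~2.1]{BHHL},
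\begin{equation}\label{eq:stanley}
\lE_i(Z)=\sum_{J\in\X_i}\vol_{L_J}(P_J),\qquad 1\le i\le n,
\end{equation}
and the volume formula \cite{Shephard}, which is valid for real generators as well,
\begin{equation}\label{eq:shephard}
\vol(Z)=\sum_{B\in\X_n}\vol(P_B).
\end{equation}

The first two lemmas are \cite[Lems.~2.1 and 2.2]{BHHL}, restated for the sections of an arbitrary convex body. We include their short proofs.

\begin{lemma}\label{lem_section}
Let $K\in\K^n$, and let $a_1,\dots,a_n\in\Z^n$ be linearly independent with $a_k\in\lambda_k(DK)\,DK$ for all $k$. Let $I\in\binom{[n]}i$, $i\ge1$, and let $L$ be an $i$-dimensional lattice subspace with $L\cap\lin\{a_k:k\notin I\}=\{0\}$. Then
\[
\ms(K,L)\le\prod_{k\in I}d_k(K).
\]
\end{lemma}

\begin{proof}
Write $\lambda_k=\lambda_k(DK)$ and $I=\{k_1<\dots<k_i\}$. Fix $l\in[i]$ and $0<\lambda<\lambda_{k_l}$, and let $r$ be the number of indices $k$ with $\lambda_k\le\lambda$. The lattice points of $\lambda DK$ span a space of dimension $r<k_l$, and this space contains $a_1,\dots,a_r$. Hence they all lie in $E=\lin\{a_k:k<k_l\}$. The subspace $\lin\{a_k:k<k_l,\ k\notin I\}$ has codimension $l-1$ in $E$ and meets $L$ only in the origin, so $\dim(L\cap E)\le l-1$. This shows
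\[
\lambda_l(DK\cap L,\Z^n\cap L)\ge\lambda_{k_l},\qquad l=1,\dots,i.
\]
A non-empty section $C=K\cap(x+L)$ satisfies $C-C\subseteq DK\cap L$. The Brunn--Minkowski inequality and Theorem~\ref{thm_mink}, both applied in $L$, now give
\[
\vol_L(C)\le2^{-i}\vol_L(DK\cap L)\le\prod_{l=1}^i\frac1{\lambda_{k_l}}.\qedhere
\]
\end{proof}

\begin{lemma}\label{lem_basis}
Let $K\in\K^n$, let $b_1,\dots,b_n\in\Z^n$ be linearly independent, and let $1\le i\le n$. There is a permutation $\phi$ of $\binom{[n]}i$ such that
\[
\ms\big(K,\lin\{b_j:j\in J\}\big)\le\prod_{k\in\phi(J)}d_k(K)
\qquad\text{for all }J\in\tbinom{[n]}i.
\]
In particular, the left hand sides add up to at most $\sigma_i(K)$.
\end{lemma}

\begin{proof}
Choose $a_1,\dots,a_n$ as in Lemma~\ref{lem_section}, and let $M$ be the invertible matrix whose $j$th column holds the coordinates of $b_j$ in this basis. By the Cauchy--Binet formula, the matrix $(\det M_{I,J})$ of all $i\times i$ minors of $M$ is invertible as well. Some term in the expansion of its determinant is therefore non-zero, that is, there is a permutation $\phi$ with $\det M_{\phi(J),J}\ne0$ for all $J$. This condition says that $\lin\{b_j:j\in J\}$ meets $\lin\{a_k:k\notin\phi(J)\}$ only in the origin, and Lemma~\ref{lem_section} applies.
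\end{proof}

The sum \eqref{eq:stanley} may have $\binom mi$ terms, whereas $\sigma_i(Z)$ has only $\binom ni$. So it is not enough to bound each term by $\ms(Z,L_J)$. The next lemma shows that $P_J$ takes up only a fraction of a largest section, and that these fractions are governed by a single probability distribution on the bases. Put
\[
w_B=\frac{\vol(P_B)}{\vol(Z)},\qquad B\in\X_n .
\]
By \eqref{eq:shephard}, these positive numbers have sum $1$.

\begin{lemma}\label{lem_fraction}
Let $1\le i\le n-1$ and $J\in\X_i$. Then
\[
\vol_{L_J}(P_J)\le\ms(Z,L_J)\sum_{B\in\X_n,\,B\supseteq J}w_B,
\]
with equality if and only if $Z$ has constant sections along $L_J$.
\end{lemma}

\begin{proof}
Let $L=L_J$. For every $(n-i)$-element set $J'\subseteq[m]\setminus J$ we have $\vol(P_{J\cup J'})=\vol_i(P_J)\vol_{n-i}(P_{J'}|L^\perp)$. We sum over $J'$ and apply \eqref{eq:shephard} to the zonotope $Z|L^\perp$. This gives the identity
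\begin{equation}\label{eq:link}
\vol(Z)\sum_{B\in\X_n,\,B\supseteq J}w_B=\vol_i(P_J)\,\vol_{n-i}(Z|L^\perp),
\end{equation}
which also occurs in \cite{BHHL}. On the other hand, by Fubini's theorem,
\[
\vol(Z)\le\vol_{n-i}(Z|L^\perp)\,\max_{x\in\R^n}\vol_i\big(Z\cap(x+L)\big),
\]
with equality exactly if the sections are constant. Multiply this by $\vol_i(P_J)$, substitute \eqref{eq:link}, and divide by $\vol(Z)\det(L\cap\Z^n)$.
\end{proof}

Two more lemmas serve to identify the equality case. The first is \cite[Lem.~3.2]{HL}, where it is formulated in terms of the dual basis.

\begin{lemma}[Henk, Linke, 2014]\label{lem_HL}
Let $P\in\Pol^n$, let $1\le i\le n-1$, and let $b_1,\dots,b_n$ be a basis of $\R^n$. If $P$ has constant sections along every subspace spanned by $i$ of the vectors $b_j$, then $P$ is a parallelepiped.
\end{lemma}

\begin{lemma}\label{lem_box}
Let $Z\in\Pol^n$ be a lattice parallelepiped with $\lE_i(Z)=\sigma_i(Z)$ for some $i\in\{1,\dots,n-1\}$. Then $Z$ is a lattice box.
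\end{lemma}

\begin{proof}
After a lattice translation, $Z=\sum_{j=1}^n[0,v_j]$ with $v_j\in\Z^n$. For $J\subseteq[n]$ consider the finite group
\[
\Gamma_J=\Big\{t\in(\R/\Z)^n:\ \sum_{j=1}^n t_jv_j\in\Z^n,\ \ t_j=0\text{ for }j\notin J\Big\}.
\]
It is isomorphic to $(L_J\cap\Z^n)/\sum_{j\in J}\Z v_j$. Hence its order $m_J$ equals $\vol_{L_J}(P_J)$ for $J\neq\emptyset$, and $m_\emptyset=1$. From $\Gamma_J\cap\Gamma_{J'}=\Gamma_{J\cap J'}$ and $\Gamma_J+\Gamma_{J'}\subseteq\Gamma_{J\cup J'}$ we get
\begin{equation}\label{eq:super}
m_J\,m_{J'}\le m_{J\cap J'}\,m_{J\cup J'}.
\end{equation}
Let $\alpha_k$ be the mean of $\log m_J$ over $J\in\binom{[n]}k$. We take logarithms in \eqref{eq:super} and average over all pairs of $k$-sets with $k-1$ common elements. This yields $2\alpha_k\le\alpha_{k-1}+\alpha_{k+1}$ for $1\le k\le n-1$. So $\alpha_0,\dots,\alpha_n$ is a convex sequence, and $\alpha_0=0$.

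Since $P_J\subseteq Z\cap L_J$, Lemma~\ref{lem_basis} gives $m_J\le\prod_{k\in\phi(J)}d_k(Z)$ for all $J\in\binom{[n]}i$. By \eqref{eq:stanley} and the assumption, these are all equalities. As $\phi$ is a permutation, we infer with \eqref{eq:mink} that
\[
\alpha_i=\frac in\,\log\big(d_1(Z)\cdots d_n(Z)\big)\ge\frac in\,\log\vol(Z)=\frac in\,\alpha_n.
\]
A convex sequence that reaches its chord at an interior point is linear. Hence $n\alpha_1=\alpha_n$, which means $\prod_jm_{\{j\}}=|\det(v_1,\dots,v_n)|$. The integral vectors $v_j/m_{\{j\}}$ thus have determinant $\pm1$, and $Z$ is a lattice box.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm_zono}]
The case $i=0$ is trivial and $i=n$ is \eqref{eq:mink}, so let $1\le i\le n-1$. We apply \eqref{eq:stanley} and Lemma~\ref{lem_fraction}, change the order of summation, and use Lemma~\ref{lem_basis} for each basis $\{v_j:j\in B\}$:
\begin{align*}
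\lE_i(Z)&\le\sum_{J\in\X_i}\ms(Z,L_J)\sum_{B\in\X_n,\,B\supseteq J}w_B\\
&=\sum_{B\in\X_n}w_B\sum_{J\subseteq B,\,\#J=i}\ms(Z,L_J)
\ \le\ \sum_{B\in\X_n}w_B\,\sigma_i(Z)=\sigma_i(Z).
\end{align*}

Suppose that equality holds. Then Lemma~\ref{lem_fraction} is tight for all $J\in\X_i$, in particular for all $i$-subsets of one fixed $B\in\X_n$. By Lemma~\ref{lem_HL}, $Z$ is a parallelepiped, and by Lemma~\ref{lem_box} it is a lattice box. Conversely, a lattice box with side lengths $m_1\ge\dots\ge m_n$ has $d_j=m_j$, and its $k$th dilate contains $\prod_j(km_j+1)$ lattice points. So it attains equality in all degrees.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor}]
i): The first inequality is the sum of those in Theorem~\ref{thm_zono}. By Ehrhart--Macdonald reciprocity (see \cite[Ch.~4]{BR}), the interior of $Z$ contains $\sum_i(-1)^{n-i}\lE_i(Z)$ lattice points. Therefore
\[
\LE(\bd Z)=2\sum_{n-i\text{ odd}}\lE_i(Z)\le2\sum_{n-i\text{ odd}}\sigma_i(Z)=\prod_{j=1}^n(d_j+1)-\prod_{j=1}^n(d_j-1).
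\]
Both sums contain the term $i=n-1$, which settles the equality cases for $n\ge2$. For $n=1$ every lattice zonotope is a box.

ii): Each generator contributes a positive integer to \eqref{eq:stanley} for $i=1$, whence $m\le\lE_1(Z)\le d_1+\dots+d_n\le nd_1$.

iii): Here $DZ=2Z$ and $\lambda_1(Z)\ge1$, so $d_j\le2$ for all $j$.
\end{proof}

\section{The lattice surface area}

Let $P\in\Pol^n$, $n\ge2$, be a lattice polytope. For a facet $F$ let $u_F$ be its outer unit normal and $L_F=u_F^\perp$. Ehrhart's description of the second highest coefficient (see \cite[Ch.~5]{BR}) is
\begin{equation}\label{eq:surf}
\lE_{n-1}(P)=\frac12\sum_F\vol_{L_F}(F).
\end{equation}
Let $h_F$ be the distance from the centroid of $P$ to $\aff F$. The role of the weights $w_B$ is now taken by the normalized cone volumes
\[
w_F=\frac{h_F\vol_{n-1}(F)}{\vol(P)}.
\]
They sum to $n$ and obey the following subspace concentration inequality \cite[Thm.~1.1]{HL}. Its symmetric case was the tool used in \cite{HSW}.

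\begin{theorem}[Henk, Linke, 2014]\label{thm_HL}
For every $P\in\Pol^n$ and every linear subspace $U\subseteq\R^n$,
\[
\sum_{F:\,u_F\in U}w_F\le\dim U.
\]
\end{theorem}

For symmetric $P$, the distance $h_F$ is half the width of $P$ in direction $u_F$. In general it can be much smaller. We therefore compare $h_F$ with the largest parallel section instead of the width, which gives an exact counterpart to Lemma~\ref{lem_fraction}.

\begin{lemma}\label{lem_facet}
Every facet $F$ of $P$ satisfies
\[
\tfrac12\vol_{L_F}(F)\le w_F\,\ms(P,L_F),
\]
with equality if and only if $P$ has constant sections along $L_F$.
\end{lemma}

\begin{proof}
For $t\ge0$, let $f(t)$ be the $(n-1)$-dimensional volume of the section of $P$ parallel to $F$ at distance $t$ from $\aff F$. Put $M=\max f$ and $t_0=\vol(P)/M$, and let $f_0$ be equal to $M$ on $[0,t_0]$ and to $0$ elsewhere. Both functions have integral $\vol(P)$, and $(t-t_0)(f(t)-f_0(t))\ge0$ for all $t\ge0$. Hence
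\[
h_F\vol(P)=\int_0^\infty tf(t)\,dt\ge\int_0^\infty tf_0(t)\,dt=\frac{\vol(P)^2}{2M},
\]
with equality if and only if $f=f_0$ almost everywhere. This rearranges to $\frac12\vol_{n-1}(F)\le w_FM$. It remains to divide by $\det(L_F\cap\Z^n)$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm_surf}]
Write $\lambda_k=\lambda_k(DP)$ and $\lambda_0=0$, and choose linearly independent $a_1,\dots,a_n\in\Z^n$ with $a_k\in\lambda_kDP$. For a facet $F$, let $k(F)$ be the least index $k$ with $a_k\notin L_F$. Lemma~\ref{lem_section} with $I=[n]\setminus\{k(F)\}$ shows that $\ms(P,L_F)\le\lambda_{k(F)}\,\sigma_n(P)$. Together with \eqref{eq:surf} and Lemma~\ref{lem_facet} this gives
\[
\lE_{n-1}(P)\le\sum_Fw_F\,\ms(P,L_F)\le\sigma_n(P)\sum_Fw_F\,\lambda_{k(F)}.
\]
The condition $k(F)\ge k$ means that $u_F$ lies in $\lin\{a_1,\dots,a_{k-1}\}^\perp$, a space of dimension $n-k+1$. By Theorem~\ref{thm_HL},
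\begin{align*}
\sum_Fw_F\,\lambda_{k(F)}&=\sum_{k=1}^n(\lambda_k-\lambda_{k-1})\sum_{F:\,k(F)\ge k}w_F\\
&\le\sum_{k=1}^n(\lambda_k-\lambda_{k-1})(n-k+1)=\sum_{k=1}^n\lambda_k.
\end{align*}
Since $\sigma_n(P)\sum_k\lambda_k=\sigma_{n-1}(P)$, the inequality follows.

In the case of equality, Lemma~\ref{lem_facet} shows that $P$ has constant sections along every $L_F$. Pick $n$ facets with linearly independent normals. Their spaces $L_F$ are the coordinate hyperplanes of the dual basis, so $P$ is a parallelepiped by Lemma~\ref{lem_HL}, and a lattice box by Lemma~\ref{lem_box}. The converse is part of Theorem~\ref{thm_zono}.
\end{proof}

\section{Lattice-face polytopes}

The case $k=0$ of Definition~\ref{def_lf} says that lattice-face polytopes have integral vertices. Their Ehrhart coefficients are volumes of projections \cite[Thm.~1.1]{Liu}.

\begin{theorem}[Liu, 2009]\label{thm_liu}
A lattice-face polytope $P\in\Pol^n$ satisfies $\lE_i(P)=\vol_i(\pi_i(P))$ for $1\le i\le n$.
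\end{theorem}

For $1\le i\le n$, let
\[
\ell_i=\max\{x_i-y_i:\ x,y\in P,\ \ x_j=y_j\text{ for all }j<i\}>0.
\]
This is the length of a longest chord of $\pi_i(P)$ in the direction of the last unit vector $e_i$ of $\R^i$. We show that such a chord lifts to a chord of $P$ in an integral direction.

\begin{lemma}\label{lem_chords}
Let $P\in\Pol^n$ be a lattice-face polytope, and let $\ell_1^*\ge\dots\ge\ell_n^*$ be the numbers $\ell_1,\dots,\ell_n$ in decreasing order. Then $\ell_j^*\le d_j(P)$ for all $j\in[n]$.
\end{lemma}

\begin{proof}
We claim that for every $i$ there is a $z_i\in\Z^n$ with $\pi_i(z_i)=e_i$ and $\ell_iz_i\in DP$. Such vectors are linearly independent. As $j$ of them lie in $(1/\ell_j^*)DP$, the claim implies the lemma.

For $i=n$ take $z_n=e_n$. Now let $i\le n-1$. We represent points of $P$ as $x=\sum_v\alpha_vv$ and $y=\sum_v\beta_vv$, where $v$ runs through the vertices. Then $\ell_i$ is the optimal value of a bounded linear program in the variables $\alpha_v,\beta_v\ge0$, with the $i+1$ equations
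\[
\sum_v\alpha_v=1,\qquad\sum_v\beta_v=1,\qquad x_j=y_j\quad(j<i).
\]
A basic optimal solution has at most $i+1$ non-zero entries. The corresponding points $x,y$ therefore lie in an affine space $A$ of dimension $k\le i$ that is spanned by vertices of $P$. By Definition~\ref{def_lf}, the affine map $\pi_k:A\to\R^k$ is onto, and hence bijective. Since $x\ne y$ and $\pi_{i-1}(x)=\pi_{i-1}(y)$, this forces $k=i$. Again by Definition~\ref{def_lf}, the points of $A$ above $e_i$ and above $0$ are integral. Let $z_i$ be the first minus the second. The vectors $x-y$ and $\ell_iz_i$ are both parallel to $A$ and have the same image under $\pi_i$. Thus $\ell_iz_i=x-y\in DP$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm_lf}]
Once the first $j-1$ coordinates of a point of $P$ are fixed, its $j$th coordinate is confined to an interval of length at most $\ell_j$.

i): By Theorem~\ref{thm_liu}, Fubini's theorem and Lemma~\ref{lem_chords},
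\[
\lE_i(P)=\vol_i(\pi_i(P))\le\ell_1\cdots\ell_i\le\ell_1^*\cdots\ell_i^*\le d_1(P)\cdots d_i(P).
\]

ii): Choose the coordinates of a lattice point of $x+tP$ one after the other. There are at most $\lfloor t\ell_j+1\rfloor$ possibilities for the $j$th of them. Since $d_j(x+tP)=t\,d_j(P)$, Lemma~\ref{lem_chords} yields
\[
\LE(x+tP)\le\prod_{j=1}^n\lfloor t\ell_j^*+1\rfloor\le\prod_{j=1}^n\lfloor d_j(x+tP)+1\rfloor.\qedhere
\]
\end{proof}

\section{Proof of Proposition~\ref{prop_fail}}

We start from the bipyramid $Q_l=\conv\big(([-l,l]^2\times\{0\})\cup\{\pm e_3\}\big)$, $l\in\N$, of \cite[Sect.~4]{BHHL}. Counting layer by layer gives
\begin{align*}
\LE(kQ_l)&=(2kl+1)^2+2\sum_{j=0}^{k-1}(2jl+1)^2\\
&=\frac83l^2k^3+4lk^2+\Big(\frac43l^2+2\Big)k+1.
\end{align*}
For $1\le i\le n-2$ consider the $0$-symmetric lattice polytope
\[
P=Q_l\times[-l,l]^{i-1}\times[-1,1]^{n-i-2}\in\Pol^n.
\]
Its Ehrhart polynomial is $\LE(kQ_l)(2lk+1)^{i-1}(2k+1)^{n-i-2}$. All factors have non-negative coefficients, so $\lE_i(P)\ge\frac43l^2(2l)^{i-1}$. On the other hand, $P\subseteq[-l,l]^n$ implies $d_j(P)\le2l$ for all $j$, and so $\sigma_i(P)\le\binom ni(2l)^i$. Consequently
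\[
\frac{\lE_i(P)}{\sigma_i(P)}\ge\frac{2l}{3\binom ni},
\]
which tends to infinity with $l$.\qed

\end{document}
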